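\documentclass{amsart}
\usepackage{amssymb,amsthm,amsmath}
\usepackage[hidelinks]{hyperref}

\newtheorem*{introthm}{Theorem}
\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}

\DeclareMathOperator{\PG}{PG}
\DeclareMathOperator{\cl}{cl}
\newcommand{\M}{\mathbb{M}}
\newcommand{\Mclq}{\mathbb{M}^{\mathrm{clq}}}
\newcommand{\CC}{\mathcal{C}}
\newcommand{\Cclq}{\mathcal{C}^{\mathrm{clq}}}
\newcommand{\strong}{\leqslant}

\title{Hrushovski's constructions are reducts of one another}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $\M_n$ be Hrushovski's non-collapsed generic structure with one $n$-ary relation. We give a short proof of the theorem of Hasson and Mermelstein that, for $n=r+s-1$, some Fra\"iss\'e--Hrushovski limit with polynomially many relations is a reduct of $\M_n$ and has the pregeometry of $\M_{rs}$. We do this by showing that $\M_k$ is itself a reduct of $\M_n$ for all $n,k\ge 3$, so that no comparison of pregeometries is needed.
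\end{abstract}

\maketitle

\section{Introduction}

Hrushovski's ab initio construction \cite{Hr} produces, for each $n\ge3$, an $\omega$-stable structure $\M_n$ with a single $n$-ary relation, and with it a pregeometry $\PG(\M_n)$. Evans and Ferreira \cite{EF} showed that this pregeometry determines $n$. One might expect that passing to a reduct can only lower the arity visible in the pregeometry. The main theorem of Hasson and Mermelstein \cite{HM} says that it can also raise it:

\begin{introthm}
Let $n>2$, $0<r<n$ and $s=n-r+1$. Then $\M_n$ has a proper reduct $\Mclq$ with the following properties.
\begin{enumerate}
\item $\Mclq$ is the Fra\"iss\'e--Hrushovski limit for a predimension which allows polynomially many relations. (The largest number of relations on $m$ points will be of order $m^s$.)
\item $\PG(\Mclq)\cong\PG(\M_{rs})$.
\end{enumerate}
\end{introthm}

The argument of \cite{HM} has three stages. A new amalgamation class of cliques of $r$-tuples is developed, its limit is found inside $\M_n$, and its pregeometry is compared with $\PG(\M_{rs})$ by a back-and-forth argument. We replace all three by one statement, Proposition \ref{main}: \emph{for all $n,k\ge3$, the structure $\M_k$ is isomorphic to a proper reduct of $\M_n$.} The proof uses one graph and one counting lemma. The proposition also answers the Question in \cite[\S1]{HM}, which asks whether every $\PG(\M_k)$ with $k>n$ is the pregeometry of a reduct of $\M_n$.

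Our witness $\Mclq$ differs from the one proposed in \cite{HM}. Each of our cliques has a named centre. This makes $\Mclq$ interdefinable with $\M_{rs}$, so that the non-linear count of relations is a feature of the language, and the cliques are not new imaginaries. There is a second reason for the change: for cliques without centres, the extension property on which the back-and-forth of \cite{HM} rests fails when $r=s=2$ (Remark \ref{gap}).

The closest earlier work, besides \cite{HM}, is Mermelstein's \cite{Me}, where constructions of one fixed arity and different symmetry are shown to be reducts of each other. Our scheme for recognising a reduct as a generic structure, and as a proper reduct, follows \cite[\S2.2]{Me}, though we prove what we use. Coding a relation by a configuration which lowers the predimension by one is also a known device. It appears in \cite{HM,Me}, and in \cite[\S3]{EF} for embedding pregeometries. What is new here is the choice of configuration, whose overlaps are controlled in the spirit of small cancellation theory. We control them with the standard observation that a graph with few more edges than vertices, and no leaves, has a long path of vertices of degree two (see \cite{LO} on this theme).

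\subsection{Preliminaries}

A \emph{$k$-structure} is a set with one $k$-ary relation. As in \cite{EF}, tuples may have repeated entries; Remark \ref{irreflexive} covers the other convention. For finite subsets $X,A$ of a $k$-structure $N$, let $\delta(X)$ be $|X|$ minus the number of related tuples in $X^k$, and put $\delta(X/A)=\delta(X\cup A)-\delta(A)$. We call $A$ \emph{strong} in $N$, and write $A\strong N$, if $\delta(X/A)\ge0$ for all finite $X\subseteq N$. Let $\CC_k$ be the class of finite $k$-structures in which $\emptyset$ is strong. We use only the following basic facts \cite[\S2]{EF}.

The relation $\strong$ is transitive. If $A\strong B_1,B_2\in\CC_k$, then the free amalgam of $B_1$ and $B_2$ over $A$ lies in $\CC_k$, and both $B_i$ are strong in it. Up to isomorphism there is exactly one countable $k$-structure $\M_k$, the \emph{generic} structure or \emph{Fra\"iss\'e--Hrushovski limit}, whose finite substructures lie in $\CC_k$ and which satisfies
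\begin{itemize}
\item[$(*)$] if $A\strong\M_k$ and $A\strong B\in\CC_k$, then $B$ embeds over $A$ onto a strong subset of $\M_k$.
\end{itemize}
Every finite subset of $\M_k$ lies in a finite strong subset, and isomorphisms between finite strong subsets extend to automorphisms. The pregeometry $\PG(\M_k)$ is given by the dimension function $d(X)=\min\{\delta(Y):X\subseteq Y,\ Y\text{ finite}\}$. The same terminology applies to other predimensions.

Section \ref{construction} defines $\Mclq$. Section \ref{reduct} proves Proposition \ref{main}, and Section \ref{geometry} deduces the theorem.

\section{The clique construction}\label{construction}

Fix $r$ and $s$ as in the theorem, and note that $rs\ge r+s-1=n\ge3$. In this section $\bar a$ denotes a tuple of length $r(s-1)$, and $\bar b,\bar b_i$ denote tuples of length $r$. The language has one relation symbol $T(\bar a;\bar b_1,\dots,\bar b_s)$.

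\begin{definition}
A $\{T\}$-structure $A$ is a \emph{clique structure} if for every $\bar a$ there is a set $K_{\bar a}\subseteq A^r$, the \emph{clique with centre $\bar a$}, such that
\[
T(\bar a;\bar b_1,\dots,\bar b_s)\iff \bar b_1,\dots,\bar b_s\in K_{\bar a}.
\]
For finite $A$ put $\lambda(A)=|A|-\sum_{\bar a}|K_{\bar a}|$. Let $\Cclq$ be the class of finite clique structures with $\lambda\ge0$ on all substructures.
\end{definition}

If the $s-1$ blocks of length $r$ in a centre are counted as further members of its clique, then $\lambda$ takes the form $|A|-\sum_K(|K|-s+1)$ of the predimension in \cite{HM}.

\begin{lemma}\label{dictionary}
\begin{enumerate}
\item $\Cclq$ is an amalgamation class for the strong embeddings given by $\lambda$. Its generic structure $\Mclq$ can be taken to have the same universe as $\M_{rs}$, to be interdefinable with it, and to satisfy $\lambda=\delta$ on finite subsets.
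\item The largest number of $T$-tuples in an $m$-element member of $\Cclq$ is of order $m^s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The formulas
\[
S(\bar a,\bar b)\iff T(\bar a;\bar b,\dots,\bar b),\qquad
T(\bar a;\bar b_1,\dots,\bar b_s)\iff\bigwedge_{i=1}^sS(\bar a,\bar b_i)
\]
give mutually inverse bijections between the clique structures and the $rs$-structures on any set. These bijections preserve embeddings and turn $\lambda$ into $\delta$. They therefore match $(\Cclq,\strong)$ with $(\CC_{rs},\strong)$, and turn $\M_{rs}$ into the generic structure of $\Cclq$.

(2) There are $\sum|K_{\bar a}|^s\le(\sum|K_{\bar a}|)^s\le m^s$ tuples. On the other hand, a single clique with $q=\lfloor m/r\rfloor-s+1$ members, disjoint from each other and from the centre, gives a structure in $\Cclq$ with $q^s$ tuples.
\end{proof}

\section{Finding the construction in Hrushovski's structure}\label{relation}

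\subsection{$\M_k$ is a proper reduct of $\M_n$}\label{reduct}

Fix $n,k\ge3$. Write $\M$ for $\M_n$ and $R$ for its relation.

Let $\Gamma$ be a figure eight: two cycles, each with $2k^2$ edges, sharing exactly one vertex. Walk once around each cycle, colouring its edges $1,2,\dots,k,1,2,\dots,k,\dots$. Direct the edges of colour $1$ against the walk and all others along it. Each colour is used $4k$ times, and:
\begin{itemize}
\item[(a)] $\Gamma$ has one more edge than it has vertices, while a proper subgraph has at most as many edges as vertices. Indeed, a proper subgraph contains at most one cycle.
\item[(b)] Any $k$ consecutive edges of a cycle carry all $k$ colours, and their directions determine which edge has which colour. Indeed, the edge of colour $1$ is the one opposed to the other $k-1\ge2$, and the colours increase cyclically in the direction of the majority.
\end{itemize}

We regard an $n$-structure as a directed multigraph, in which a related tuple $(u,v,w,\dots)$ is an \emph{edge} from $u$ to $v$ with \emph{label} $w$. A \emph{copy of $\Gamma$ over} $\bar a=(a_1,\dots,a_k)$ consists of distinct points $y_u$, one for each vertex $u$ of $\Gamma$, together with an edge
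\[
(y_u,y_v,a_j,a_{j+1},\dots,a_{j+n-3})\in R
\]
for each edge $u\to v$ of $\Gamma$, where $j$ is the colour of that edge and indices are read modulo $k$. Thus a copy is a subgraph isomorphic to $\Gamma$, and its edges of colour $j$ have label $a_j$. The $a_j$ need not be distinct from each other or from the $y_u$.

Let $S(\bar a)$ hold in $\M$ if there is a copy of $\Gamma$ over $\bar a$. This is an existential formula without parameters. Let $\M^S$ be the reduct of $\M$ to $S$, and for $A\subseteq\M$ let $A^S$ be the substructure of $\M^S$ on $A$.

\begin{prop}\label{main}
The reduct $\M^S$ is proper and is isomorphic to $\M_k$.
\end{prop}

Different copies may share edges. The next lemma says that they cannot share too many.

\begin{lemma}\label{private}
Let $G_1,\dots,G_m$, $m\ge1$, be copies of $\Gamma$ in $\M$ over pairwise distinct tuples. Then some $G_i$ has, in each colour, an edge which lies in none of the other copies.
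\end{lemma}

\begin{proof}
Let $(V,E)$ be the union of the copies, and $L$ the set of entries of the $m$ tuples. Every point of $L$ labels at least $4k$ edges, so $|L|\le|E|/4k$. All entries of the edges lie in $V\cup L$, and $\delta(V\cup L)\ge0$. Hence
\[
|E|-|V|\le|L|\le|E|/4k.
\]

In $(V,E)$ all degrees are at least $2$, and every component has a vertex of degree at least $3$. So the $b$ vertices of degree at least $3$ cut the graph into $p$ paths, possibly closed, whose inner vertices have degree $2$. Counting ends of paths gives $2p\ge3b$. Each path has one more edge than inner vertices, so
\[
|E|-|V|=p-b\ge p/3.
\]
Thus $|E|>kp$, and one of the paths contains $k$ consecutive edges $P$.

Suppose that $G_i$ contains an edge of $P$. As $G_i$ has no vertex of degree $1$, it contains all of $P$. As the inner vertices of $P$ have degree $2$, the path $P$ runs along one cycle of $G_i$. By (b), the colouring of $P$ in $G_i$ uses every colour and does not depend on $i$. The labels on $P$ now determine the tuple over which $G_i$ is a copy. So exactly one of the copies contains an edge of $P$, and this copy is as required.
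\end{proof}

We derive the proposition from three statements about an arbitrary finite $A\strong\M$.
\begin{enumerate}
\item Every copy of $\Gamma$ over a tuple from $A$ lies in $A$.
\item $A^S\strong\M^S$.
\item If $A^S\strong B\in\CC_k$, then $B$ embeds over $A$ onto a strong subset of $\M^S$.
\end{enumerate}

\begin{proof}[Proof of $(1)$]
Let $V$ be the vertex set of the copy. If $V\not\subseteq A$, then $V\cap A$ spans a proper subgraph. By (a), more than $|V\setminus A|$ edges of the copy have an end outside $A$. All their entries lie in $V\cup A$, so $\delta(V/A)<0$, a contradiction.
\end{proof}

\begin{proof}[Proof of $(2)$]
Let $X\supseteq A$ be finite, and let $\bar a^1,\dots,\bar a^m$ list the tuples of $S$ in $X^k\setminus A^k$. We must show that $m\le|X\setminus A|$. Choose a copy $G_i$ over each $\bar a^i$. Applying Lemma \ref{private} repeatedly, last index first, we may number the copies so that $G_i$ has an edge of each colour outside $G_1\cup\dots\cup G_{i-1}$. Some entry $a^i_j$ is not in $A$, so the edge of colour $j$ just found is not in $A^n$ either.

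Start with the points $X$ and the edges $R\cap A^n$, and add $G_1,\dots,G_m$ in turn. At step $i$, the part of $G_i$ already present is a proper subgraph. By (a), the step adds more edges than points. So the final set of points $Y$ satisfies
\[
0\le\delta(Y/A)\le|Y\setminus A|-\bigl(|Y\setminus X|+m\bigr)=|X\setminus A|-m.\qedhere
\]
\end{proof}

\begin{proof}[Proof of $(3)$]
Build an $n$-structure $C$ as follows. Start with the set $B$ and the edges $R\cap A^n$. For each $\bar b\in S^B\setminus A^k$, add a copy $G_{\bar b}$ of $\Gamma$ over $\bar b$ on its own set of new vertices.

Let $A\subseteq Y\subseteq C$. The vertices of $G_{\bar b}$ in $Y$ and its edges in $Y^n$ form a subgraph. By (a), this subgraph contributes at least $0$ to $\delta(Y/A)$ unless it is all of $G_{\bar b}$. In that case it contributes $-1$, and $\bar b\in Y^k$. Therefore
\[
\delta(Y/A)\ge|(Y\cap B)\setminus A|-|(S^B\cap Y^k)\setminus A^k|\ge0,
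\]
the second inequality because $A^S\strong B$. Thus $A\strong C$ and $C\in\CC_n$. By $(*)$ we may assume that $C\strong\M$.

We claim that $S\cap C^k=S^B$. The inclusion $\supseteq$ is clear. Conversely, let $G$ be a copy over $\bar c\in C^k$. By (1), $G$ lies in $C$. In the graph $C$ each $G_{\bar b}$ is a connected component, and all other edges lie in $A^n$. Since $G$ is connected, there are two cases. If its edges lie in $A^n$, then $\bar c\in S\cap A^k\subseteq S^B$. Otherwise $G$ is contained in some $G_{\bar b}$. The two then have the same edges, and $\bar c=\bar b$ by Lemma \ref{private}.

So $C^S$ is $B$ together with points that lie in no relation. Hence $B\strong C^S$, and $C^S\strong\M^S$ by (2).
\end{proof}

\begin{proof}[Proof of Proposition \ref{main}]
By (2) for $A=\emptyset$, the finite substructures of $\M^S$ lie in $\CC_k$. To check $(*)$, let $A_0\strong\M^S$ and $A_0\strong B_0\in\CC_k$. Choose a finite $A\strong\M$ containing $A_0$, and let $B$ be the free amalgam of $A^S$ and $B_0$ over $A_0$. Both $A^S$ and $B_0$ are strong in $B$. So the embedding given by (3) restricts to a strong embedding of $B_0$ over $A_0$. Hence $\M^S\cong\M_k$.

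For properness, let $F\strong\M$ be finite. By $(*)$ there are distinct $c_1,\dots,c_n\notin F$ such that $A=F\cup\{c_1,\dots,c_n\}\strong\M$ and $(c_1,\dots,c_n)$ is the only edge of $A$ not in $F^n$. This edge is a component of the graph $A$, so $S\cap A^k\subseteq F^k$ by (1). The transposition of $c_1$ and $c_2$ is therefore an automorphism of $A^S$. By (2) it extends to an automorphism of $\M^S$, which fixes $F$ pointwise and does not preserve $R$. So $R$ is not definable in $\M^S$, even with parameters.
\end{proof}

\subsection{The pregeometry of $\Mclq$}\label{geometry}

\begin{proof}[Proof of the Theorem]
Take $k=rs$ in Proposition \ref{main}. By Lemma \ref{dictionary}, the formula $\bigwedge_{i\le s}S(\bar a,\bar b_i)$ defines a proper reduct of $\M_n$ which is isomorphic to $\Mclq$, and this structure satisfies clause (1) of the theorem. Its predimension $\lambda$ agrees on every finite set with the predimension of $\M^S\cong\M_{rs}$. So the two pregeometries are equal, which gives clause (2).
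\end{proof}

\begin{remark}\label{irreflexive}
Suppose that related tuples are required to have distinct entries. Add this requirement to the definition of $S$, and impose it on $(\bar a,\bar b)$ for $\bar b\in K_{\bar a}$ in Section \ref{construction}. If $k\ge n-2$, the edges built in the proof of (3) have distinct entries, and no other step is affected. Since $rs\ge n$, the theorem holds under this convention too.
\end{remark}

\begin{remark}\label{gap}
This remark is not needed for the proof. It explains why we do not use the cliques of \cite{HM}. These have no centres, and for $r=s=2$ their predimension is
\[
\lambda(X)=|X|-\sum_K\max(0,|K\cap X^2|-1).
\]
The last lemma of \cite{HM}, in the arXiv text, asserts the following. If a structure $A_c$ in their class has the same pregeometry as $A\in\CC_{rs}$, and $A_c\strong B_c$, then the identity extends to an isomorphism between the pregeometries of a finite strong extension of $B_c$ and a finite strong extension of $A$.

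Let $A_c$ and $A$ have universe $\{a,b,c,e\}$, with the single clique $\{(a,b),(c,e)\}$ and the single relation $(a,b,c,e)$ respectively. Their predimensions agree on all subsets. Form $B_c$ by adding a point $z$ and putting $(z,z)$ into the clique. Then $A_c\strong B_c$. In $B_c$, and so in all its strong extensions, $z$ has dimension $1$ and lies in $\cl(a,b)\cap\cl(c,e)$.

Now let $A\strong D\in\CC_4$, and put $F_1=\cl(a,b)$ and $F_2=\cl(c,e)$ in $D$. Closed sets are strong, so $\delta(F_i)=2$. Neither $F_i$ contains $A$, which has dimension $3$. Counting the relation $(a,b,c,e)$ separately, we get
\[
3\le\delta(F_1\cup F_2)\le\delta(F_1)+\delta(F_2)-\delta(F_1\cap F_2)-1=3-\delta(F_1\cap F_2).
\]
Hence $F_1\cap F_2$ has dimension $0$, and $z$ has no possible image in $D$. So that lemma fails as stated.
\end{remark}

\end{document}
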